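# The memory complexity of Kolmogorov–Smirnov testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tradeoff between memory and samples for testing under the Kolmogorov distance, up to constant factors, in every fixed dimension $d$. With $s$ bits of memory, where $s$ is at least logarithmic, identity, closeness and independence testing all have sample complexity

$$\Theta_d\!\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{\log^{2d+1}(1/\varepsilon)}{s}\Big)\right).$$

In particular, a sample-optimal test on the line needs $\Theta(\log^3(1/\varepsilon))$ bits. The lower bound follows from a general information inequality for streaming algorithms. The same inequality shows that, for any finite class of test functions and small $\varepsilon$, the $\gamma_2$ norm of the class determines the sample complexity with logarithmic memory. Finally, we compute the Kolmogorov–Smirnov statistic of an i.i.d. stream to within $o(n^{-1/2})$ in polylogarithmic space.

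## 1. Introduction

For distributions on $\mathbb R^d$, the Kolmogorov distance is $d_K(P,Q)=\sup_O|P(O)-Q(O)|$, where $O$ ranges over the orthants $\prod_i(-\infty,x_i]$. A tester must distinguish $P=Q$ from $d_K(P,Q)\ge\varepsilon$ with error probability at most $\delta$.

- In *identity testing*, $Q$ is known and $P$ is sampled.
- In *closeness testing*, each step supplies independent samples from $P$ and $Q$.
- In *independence testing*, $P$ is sampled and $Q$ is the product of its marginals.

An *$s$-bit algorithm* has at most $2^s$ states and a fixed initial state $M_0$. Its state $M_t$ is an arbitrary randomized function of $t$, $M_{t-1}$ and the $t$-th sample. As in [LT], the description of a known distribution is free. Put $L=\log_2(1/\varepsilon)$. A *word* holds one coordinate of a sample or a counter of logarithmic length.

### Previous results

The classical tests use the optimal $\Theta(\varepsilon^{-2}\log(1/\delta))$ samples and store them all. Streaming versions based on quantile sketches or histograms [La, CG] use space $\Omega(1/\varepsilon)$.

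Lebeda and Tětek [LT] gave a sample-optimal identity tester for $d=1$ with $O(L^4)$ words, or $O(L^5)$ bits. With $O(1)$ words, they used $\mathrm{poly}(L)/\varepsilon^2$ samples. They asked for the true space complexity, and especially for lower bounds. They also asked for small-space algorithms for closeness testing, higher dimensions, independence, tolerant testing, and approximating the Kolmogorov–Smirnov (KS) statistic. To our knowledge these questions have remained open.

### New results

**Theorem 1 (the optimal tradeoff).** Fix $d$. Let $\varepsilon\le\varepsilon_0(d)$, $\delta\le1/3$ and $s\ge C_d(L+\log\log(1/\delta))$. The optimal sample complexity of $s$-bit algorithms is

$$\Theta_d\!\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{L^{2d+1}}{s}\Big)\right)$$

for each of the following problems.

1. Identity testing on $\mathbb R^d$. The upper bound holds for every $Q$, and the lower bound holds for $Q$ uniform on $[0,1]^d$.
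2. Closeness testing on $[U]^d$, for $1/\varepsilon\le U\le\varepsilon^{-O(1)}$.
3. Independence testing on the same domain, for $d\ge2$.

On $\mathbb R^d$, the upper bounds in items 2 and 3 hold with $O(s/L)$ words.

Thus sample-optimal testing at constant $\delta$ needs exactly $\Theta(L^{2d+1})$ bits. On the line this is $\Theta(L^2)$ words, and with $O(1)$ words the sample complexity is $\Theta(L^2/\varepsilon^2)$.

The exponent has a general explanation. View the rows of $A\in[-1,1]^{r\times N}$ as test functions on $[N]$, and put $d_A(P,Q)=\|A(P-Q)\|_\infty$. Let $\gamma_2(A)$ be the minimum, over factorizations $A=A_1A_2$, of the largest Euclidean row norm of $A_1$ times the largest Euclidean column norm of $A_2$.

**Theorem 2 (arbitrary test classes).** Let $\gamma=\gamma_2(A)\ge4$, $\delta\le1/3$ and $\varepsilon\le\min\{\varepsilon_0,(rN)^{-25}\}$. For some $Q$, every $s$-bit identity tester under $d_A$ needs

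$$\Omega\!\left(\frac{\gamma^2\log(1/\delta)}{\varepsilon^2(1+s/L)}\right)$$

samples. Conversely, $O(\gamma^2\varepsilon^{-2}\log(1/\delta))$ samples and $O(L+\log\log(1/\delta))$ bits suffice, even for closeness testing.

One consequence is that replacing orthants by halfplanes raises the memory of a sample-optimal test in the plane from polylogarithmic to $\varepsilon^{-\Omega(1)}$.

Both lower bounds follow from the next inequality. For a distribution $\pi$ with finite support $\Theta$, equip $\mathbb R^\Theta$ with the inner product $\langle v,w\rangle=\mathbb E_{\theta\sim\pi}v_\theta w_\theta$ and its norm.

**Theorem 3 (information retained in $s$ bits).** Let $P_0$ and $P_\theta=(1+f_\theta)P_0$, for $\theta\in\Theta$, be distributions on a finite set. Write $f=(f_\theta)_\theta$. Suppose that $|f_\theta|\le\sigma\le\sigma_0$, and that for some $\lambda\ge\sigma^{2.1}$,

$$\mathbb E_{X\sim P_0}\langle v,f(X)\rangle^2\le\lambda\|v\|^2\qquad\text{for all }v\in\mathbb R^\Theta.$$

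Then every $s$-bit algorithm reading $n\ge1/\sigma$ samples satisfies

$$\mathbb E_{\theta\sim\pi}\,\mathrm{KL}\big(\mathrm{Law}_0(M_n)\,\|\,\mathrm{Law}_\theta(M_n)\big)\le Cn\lambda\Big(1+\frac{s}{\log(1/\sigma)}\Big).$$

Here $C$ and $\sigma_0$ are absolute constants.

The last result concerns the statistic itself. Given $n$ independent pairs from $P\times Q$ on $\mathbb R^2$, let $\widehat H$ be the difference of the two empirical distribution functions. The KS statistic is $D_n=\sup|\widehat H|$.

**Theorem 4 (computing the statistic).** For $0<\zeta<1$, there is a one-pass algorithm with $O(\zeta^{-2}\log^3n)$ words that, for all continuous $P,Q$, computes $\sup\widehat H$ and $D_n$ to within $\zeta/\sqrt n$ with probability at least $1-1/n$. The same holds for the one-sample statistic.

Reject when $\sqrt n$ times the estimate exceeds $z$. Up to $1/n$, the rejection probability lies between those of the exact KS tests with thresholds $z\pm\zeta$ on the same number of samples. By the Dvoretzky–Kiefer–Wolfowitz inequality, Theorem 4 also estimates $d_K(P,Q)$ and its one-sided version to within $\varepsilon$, using $O(\varepsilon^{-2})$ samples and $O(L^3)$ words. This gives sample-optimal tolerant testing and stochastic dominance testing.

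### Related techniques

Bounds in which information is proportional to the number of memory bits appear in Shamir [Sh]. Braverman, Garg and Woodruff [BGW] showed that each copy of the coin problem costs logarithmically many bits.

Closest to Theorem 3 is a result of Wu, Wang and Deng [WWD]. For a Gaussian mean in dimension $D$, they bound the trace of the Fisher information of the final state by $O(n(s+D)/\log n)$. That bound does not suffice here. Testing requires a divergence between separated hypotheses, and our instances have $D=\varepsilon^{-\Omega(1)}\gg s$.

Our proof uses chaining of mutual information [AAV, ZTL, Li]. Turning dual certificates for $\gamma_2$ into hard distributions is an idea from local privacy [ENU]. The tester builds on the dyadic decomposition of [LT], and its drifting counter is in the spirit of Page's CUSUM procedure [Pa].

## 2. Proof of Theorem 3

We follow the vector of log-likelihood ratios of the memory state. Its entropy is at most $s$, so among $\Theta(\log(1/\sigma))$ spatial scales, one carries only $O(s/\log(1/\sigma))$ of it. We bound the growth of the divergence over the time the vector needs to move by that scale.

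Expectations are under $P_0$, and information is measured in nats. Extend the stream to all integer times, with the algorithm ignoring samples outside $1,\dots,n$. Define $Y_t\in\mathbb R^\Theta$ by

$$Y_{t,\theta}=\ln\frac{\Pr_\theta(M_t=m)}{\Pr_0(M_t=m)}\quad\text{evaluated at }m=M_t.$$

Then $Y_t=0$ for $t\le0$, and $Y_t=Y_n$ for $t\ge n$. The divergence to be bounded is $-\mathbb E\langle Y_n,1\rangle$. Call it $2ng$, and put $\kappa=1+s/\log(1/\sigma)$. We must show that $g=O(\lambda\kappa)$.

Let $[z]$ denote clipping to $[-1,1]$, applied coordinatewise. For random vectors, put

$$\operatorname{dist}(U,V)=\big(\mathbb E\|[U-V]\|^2\big)^{1/2}.$$

This satisfies the triangle inequality. Note also that $|[a]-[b]|\le2|[a-b]|$.

Let $\tau$ be uniform on $\{1,\dots,2n\}$ and independent of the run. Put $T_0=\lceil\sigma^{-0.3}\rceil$, and consider a block length $T$ with $T_0\le T\le\sigma^{-0.9}$. Write

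$$Y=Y_{\tau-T},\qquad Y'=Y_\tau,\qquad D=Y'-Y,\qquad \Delta_T=\operatorname{dist}(Y,Y').$$

The block $\mathbf X=(X_{\tau-T+1},\dots,X_\tau)$ is independent of $(\tau,Y)$. Taking sums and products over this block, put

$$W=\sum_i f(X_i),\qquad \Lambda_\theta=\prod_i(1+f_\theta(X_i)).$$

Since $Y_t=0$ for $t\le0$, the triangle inequality and a shift of time give

$$\Delta_{2T}\le2\Delta_T.\tag{1}$$

### Step 1: the gain over a block

We claim that

$$Tg+\Delta_T^2/6\le\mathbb E\langle[D],W\rangle+T\sigma^2\Delta_T.\tag{2}$$

Telescoping over $\tau$ gives $Tg=-\mathbb E\langle D,1\rangle$. Given $\tau$, the likelihood ratio of $(M_{\tau-T},\mathbf X,M_\tau)$ is $e^{Y_\theta}\Lambda_\theta$. Therefore

$$\mathbb E[e^{-D_\theta}\Lambda_\theta]=\mathbb E_{P_\theta}[e^{-Y'_\theta}]=1=\mathbb E\Lambda_\theta.$$

With $\psi(z)=e^{-z}-1+z$, it follows that

$$-\mathbb ED_\theta=\mathbb E\big[(1-e^{-D_\theta})(\Lambda_\theta-1)-\psi(D_\theta)\big].$$

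For all real $z$, we have $|1-e^{-z}-[z]|\le2\psi(z)$ and $\psi(z)\ge[z]^2/3$, as one checks on $z<-1$, $|z|\le1$ and $z>1$. Also $|\Lambda_\theta-1|\le e^{T\sigma}-1\le1/4$. So the integrand is at most $[D_\theta](\Lambda_\theta-1)-[D_\theta]^2/6$.

Finally, with $v=\mathbb Ef_\theta^2$, orthogonality gives

$$\mathbb E(\Lambda_\theta-1-W_\theta)^2=(1+v)^T-1-Tv\le T^2\sigma^4.$$

Averaging over $\theta$ and applying Cauchy–Schwarz proves (2).

Since $g\ge0$ and $\mathbb E\|W\|^2\le T\sigma^2$, inequality (2) also gives

$$\Delta_T\le12\sigma\sqrt T.\tag{3}$$

### Step 2: correlation with a block costs information

For every finitely valued random vector $V$,

$$\mathbb E\langle V,W\rangle\le C\sqrt{T\lambda\;\mathbb E\|V\|^2\;(1+I(V;\mathbf X))}.\tag{4}$$

To prove this, fix a unit vector $v$. Then $\langle v,W\rangle$ is a sum of $T$ independent centered terms, each bounded by $\sigma$ and of variance at most $\lambda$. For $z\le z_0:=T\lambda/\sigma$, Bernstein's inequality gives

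$$\Pr(|\langle v,W\rangle|>z)\le2e^{-z^2/(3T\lambda)}.$$

Hence $h(v,\mathbf X)=\min\{\langle v,W\rangle^2,z_0^2\}/(6T\lambda)$ satisfies $\mathbb Ee^{h(v,\mathbf X)}\le3$.

Let $\bar V=V/\|V\|$, or a fixed unit vector if $V=0$. The Donsker–Varadhan inequality gives $\mathbb Eh(\bar V,\mathbf X)\le I(V;\mathbf X)+\ln3$. Consequently,

$$\mathbb E\langle\bar V,W\rangle^2\le6T\lambda\big(I(V;\mathbf X)+\ln3\big)+\mathbb E\|W\|^4/z_0^2.$$

Since $\mathbb E\|W\|^4\le3T^2\sigma^4$, the last term is at most $3\sigma^6/\lambda^2\le3\lambda\sigma^{-0.3}\le3T\lambda$. Cauchy–Schwarz now gives (4).

### Step 3: a scale with little information

Define the rate-distortion function

$$\mathcal R(\rho)=\inf\{I(U;Y_\tau\mid\tau):\ \operatorname{dist}(U,Y_\tau)\le\rho\},$$

where $U$ ranges over finitely valued random vectors jointly distributed with $(\tau,Y_\tau)$. This function does not depend on $T$. It is nonincreasing and takes values in $[0,s]$.

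Let $\rho$ range over the powers of two in $[\sigma^{0.8},\sigma^{0.7}]$. There are $\Omega(\log(1/\sigma))$ of them. For each $i\ge1$, telescoping gives

$$\sum_\rho\big(\mathcal R(2^{-i}\rho)-\mathcal R(2\rho)\big)\le(i+1)s.$$

We may therefore fix one such $\rho$ with

$$\sum_{i\ge1}2^{-i}\big(\mathcal R(2^{-i}\rho)-\mathcal R(2\rho)\big)=O(\kappa).\tag{5}$$

### Step 4: chaining below that scale

We claim that, for an absolute constant $C_1\ge1$,

$$\Delta_T\le\rho\quad\Longrightarrow\quad Tg+\Delta_T^2/6\le C_1\rho\sqrt{T\lambda\kappa}.\tag{6}$$

Assume $\Delta_T\le\rho$, and set $U_0=Y$. For $i\ge1$, choose $U_i$ with

$$\operatorname{dist}(U_i,Y')\le2^{-i}\rho,\qquad I(U_i;Y'\mid\tau)\le\mathcal R(2^{-i}\rho)+1.$$

Generate these vectors from $(\tau,Y')$, conditionally independently of each other and of everything else.

The old vector $Y$ already holds much of the information in $U_i$:

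$$I(U_i;Y\mid\tau)\ge\mathcal R(2\rho)-\frac{sT}{2n}.\tag{7}$$

To see this, build a candidate in the definition of $\mathcal R(2\rho)$. Given $\tau=t\le2n-T$ and $Y_t=y$, draw from the law of $U_i$ conditioned on $\tau=t+T$ and $Y=y$. For $t>2n-T$, output $Y_t$ itself. The distortion is at most $\operatorname{dist}(U_i,Y)\le2\rho$. The information is at most $I(U_i;Y\mid\tau)+sT/(2n)$. This proves (7).

Put $J_i=I(U_i;Y'\mid Y,\tau)$, so $J_0=0$. For $i\ge1$, the sequence $Y\to Y'\to U_i$ is a Markov chain given $\tau$. Hence

$$J_i=I(U_i;Y'\mid\tau)-I(U_i;Y\mid\tau)\le\mathcal R(2^{-i}\rho)-\mathcal R(2\rho)+1+s\sigma^{0.1}.$$

By (5), $\sum_i2^{-i}J_i=O(\kappa)$.

Now let $V_i=[U_i-Y]-[U_{i-1}-Y]$. Then $\sum_{i\ge1}V_i=[D]$ in mean square, and

$$(\mathbb E\|V_i\|^2)^{1/2}\le2\operatorname{dist}(U_i,U_{i-1})\le6\cdot2^{-i}\rho.$$

Using in turn the independence of $\mathbf X$ from $(Y,\tau)$, data processing, and conditional independence, we get

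$$I(V_i;\mathbf X)\le I(U_i,U_{i-1};\mathbf X\mid Y,\tau)\le I(U_i,U_{i-1};Y'\mid Y,\tau)\le J_i+J_{i-1}.$$

Summing (4) over $i$ and using the concavity of the square root gives

$$\mathbb E\langle[D],W\rangle\le C\rho\sqrt{T\lambda}\sum_{i\ge1}2^{-i}\sqrt{1+J_i+J_{i-1}}=O\big(\rho\sqrt{T\lambda\kappa}\big).$$

Since $T\sigma^2\le\sqrt{T\lambda}$, inequality (2) yields (6).

### Step 5: choosing the block length

Let $T$ be the first of $T_0,2T_0,4T_0,\dots$ with $C_1\sqrt{T\lambda\kappa}\ge\rho/24$. Either $T=T_0$ or $T\le2\rho^2/\lambda\le2\sigma^{-0.7}$, so $T$ is in the allowed range.

By (3), $\Delta_{T_0}\le17\sigma^{0.85}\le\rho$. Suppose $T'<T$ is in the sequence and $\Delta_{T'}\le\rho$. Then (6) gives $\Delta_{T'}\le\rho/2$, and (1) gives $\Delta_{2T'}\le\rho$. By induction, $\Delta_T\le\rho$.

Applying (6) once more,

$$Tg\le C_1\rho\sqrt{T\lambda\kappa}\le24C_1^2\,T\lambda\kappa.\qquad\blacksquare$$

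## 3. The lower bounds and Theorem 2

Write $\|\cdot\|_*$ for the sum of the singular values, and $D_p$ for the diagonal matrix with diagonal $p$.

**Lemma 5.** Let $A\in[-2,2]^{r\times N}$, $\delta\le1/3$ and $\varepsilon\le\min\{\varepsilon_0,(rN)^{-25}\}$. Let $p,q$ be probability vectors with entries at least $1/(2r)$ and $1/(2N)$, respectively. Suppose that

$$Aq=0,\qquad \Gamma:=\|D_p^{1/2}AD_q^{1/2}\|_*\ge1.$$

Then there are distributions $P_\theta=(1+f_\theta)q$, with $f_\theta$ in the row space of $A$ and $d_A(P_\theta,q)\ge\varepsilon$, with the following property. Any $s$-bit algorithm that accepts $q$ and rejects each $P_\theta$ with probability at least $1-\delta$ uses

$$n=\Omega\!\left(\frac{\Gamma^2\log(1/\delta)}{\varepsilon^2(1+s/L)}\right)$$

samples.

*Proof.* Obtain a matrix $G$ from $D_p^{1/2}AD_q^{1/2}$ by replacing each nonzero singular value by $1$. Put

$$h_\theta(u)=\frac{G_{\theta u}}{\sqrt{p_\theta q_u}},\qquad b_\theta=\sum_uq_uA_{\theta u}h_\theta(u).$$

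Each $h_\theta$ lies in the row space of $A$, so it has mean zero under $q$. Moreover, $|h_\theta|\le2\sqrt{rN}$ and $\sum_\theta p_\theta b_\theta=\Gamma$.

Define

$$\Theta=\{\theta:b_\theta\ge\Gamma/2\},\qquad Z=\sum_{\theta\in\Theta}p_\theta b_\theta^2,\qquad \pi_\theta=\frac{p_\theta b_\theta^2}{Z},\qquad f_\theta=\frac{\varepsilon h_\theta}{b_\theta}.$$

Then $Z\ge(\sum_\Theta p_\theta b_\theta)^2\ge\Gamma^2/4$. Row $\theta$ shows that $d_A(P_\theta,q)\ge\varepsilon$. Also

$$|f_\theta|\le\sigma:=4\varepsilon\sqrt{rN}\le4\varepsilon^{0.98}.$$

Because $G$ has operator norm $1$,

$$\mathbb E_q\langle v,f\rangle^2=\frac{\varepsilon^2}{Z^2}\sum_u\Big(\sum_{\theta\in\Theta}\sqrt{p_\theta}\,b_\theta v_\theta G_{\theta u}\Big)^2\le\frac{\varepsilon^2}{Z}\|v\|^2.$$

So we may take $\lambda=4\varepsilon^2/\Gamma^2$. Comparison with the Frobenius norm gives $\Gamma\le2\sqrt N$. Hence, for small $\varepsilon$,

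$$\sigma^2/\lambda\le16rN^2\le16\varepsilon^{-0.08}\le\sigma^{-0.1}.$$

For a successful test, the divergence between the laws of the final state is at least $(1-2\delta)\ln\frac{1-\delta}{\delta}=\Omega(\log(1/\delta))$ for each $\theta$. It is also at most $n\,\mathrm{KL}(q\|P_\theta)\le n\sigma^2$, so $n\ge1/\sigma$. Theorem 3 now gives the claim. ∎

### The lower bound in Theorem 1

Let $K=\lfloor\varepsilon^{-1/(50d)}\rfloor$, and let $T_K$ be the $K\times K$ lower triangular matrix of ones. Its singular values are (see [MNT])

$$\Big(2\sin\frac{(2j-1)\pi}{4K+2}\Big)^{-1}\ge\frac K{\pi j},\qquad j=1,\dots,K.$$

Subtract from each row its mean, and call the result $\bar T_K$. This is a rank-one change of norm at most $K$, so $\|\bar T_K\|_*/K\ge(\ln K)/\pi-1$.

Apply Lemma 5 to $A=\bar T_K^{\otimes d}$, with $p$ and $q$ uniform. Here $\Gamma=\Omega_d(L^d)$.

Every function in the row space of $A$ sums to zero along each coordinate of $[K]^d$. Hence $Af_\theta=T_K^{\otimes d}f_\theta$. The rows of $T_K^{\otimes d}$ are the orthant indicators, so $d_K(P_\theta,q)\ge\varepsilon$. For $d\ge2$, each $P_\theta$ also has uniform marginals, and so is $\varepsilon$-far from the product of its marginals.

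A tester for any of the three problems therefore distinguishes $q$ from every $P_\theta$. For closeness, simulate the samples from $q$. For identity on $[0,1]^d$, replace each grid point by a uniform point of the corresponding cube. Since $s\ge L$, Lemma 5 gives

$$n=\Omega_d\!\left(\frac{L^{2d+1}\log(1/\delta)}{s\,\varepsilon^2}\right).$$

The remaining term, $\Omega_d(\varepsilon^{-2}\log(1/\delta))$, holds without a memory limit. The uniform distribution on $\{\pm1\}^d$ and its tilt by $1+2^d\varepsilon u_1\cdots u_d$ have distance $\varepsilon$ and divergence $O_d(\varepsilon^2)$. They have the same marginals when $d\ge2$. ∎

### Proof of Theorem 2

**Lower bound.** By [LSŠ, Theorem 9],

$$\gamma_2(A)=\max_{p,q}\|D_p^{1/2}AD_q^{1/2}\|_*,$$

where $p,q$ range over probability vectors. Average an optimal $p$ and $q$ with the uniform vectors. This loses at most a factor $2$, because the old matrix is the new one multiplied on each side by a diagonal matrix of norm at most $\sqrt2$.

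Next replace $A$ by $A-(Aq)\mathbf 1^\top$. This preserves $d_A$ and changes the weighted norm by at most $1$. Lemma 5 applies with $\Gamma\ge\gamma/2-1\ge\gamma/4$.

**Upper bound.** Write $A=A_1A_2$, where the rows of $A_1$ have norm at most $\gamma$ and the columns of $A_2\in\mathbb R^{N\times N}$ have norm at most $1$. Store a seed of $O(\log N)$ bits for 4-wise independent signs $\xi\in\{\pm1\}^N$, and put $\varphi(u)=(\xi^\top A_2)_u$.

Average $\varphi(X)-\varphi(X')$ over $n$ pairs $(X,X')\sim P\times Q$. This estimates $z=\xi^\top A_2(P-Q)$ with mean square error at most $2/n$, averaged over $\xi$.

If $P=Q$, then $z=0$. If $d_A(P,Q)\ge\varepsilon$, then $\mathbb Ez^2\ge\varepsilon^2/\gamma^2$, and Paley–Zygmund gives $|z|\ge\varepsilon/(2\gamma)$ with probability at least $3/16$.

Take $n=C\gamma^2/\varepsilon^2$, round $\varphi$ to multiples of $\varepsilon/(100\gamma)$, and reject if the average exceeds $\varepsilon/(4\gamma)$ in absolute value. This uses $O(L)$ bits. The rejection probability is at most $1/20$ in the first case and at least $1/8$ in the second. Repeat $O(\log(1/\delta))$ times and count the rejections. ∎

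**Halfplanes.** There are $N$-point planar sets whose halfplane incidence matrix $A$, with $r=O(N^2)$ rows, has discrepancy $\Omega(N^{1/4})$ [Al]. Discrepancy is $O(\sqrt{\log r})\,\gamma_2(A)$ [MNT], so $\gamma^2=\Omega(\sqrt N/\log N)$. Take $N=\Theta(\varepsilon^{-1/75})$ in Theorem 2. A halfplane identity tester with the optimal $O(\varepsilon^{-2})$ samples then needs $\Omega(\varepsilon^{-1/150})$ bits.

## 4. The optimal tester

Constants in this section may depend on $d$.

**Proposition 6.** For every power of two $k$ with $1\le k\le L^{2d}$, there is a closeness tester on $\mathbb R^d$ with error at most $1/3$ that uses $O(k)$ words and $O(\varepsilon^{-2}(1+L^{2d}/k))$ samples.

The tester runs many random walks, each attached to a random box. If $P=Q$, all the walks stop quickly. If $P$ and $Q$ are far apart, some walk is likely never to stop. The tester only checks whether they all stop by a deadline.

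### Preliminaries

Break ties by attaching an independent uniform tag to each coordinate of each sample, and ordering lexicographically. This preserves equality, does not decrease $d_K$, and makes the marginals continuous. We read only $\mathrm{poly}(1/\varepsilon)$ samples, so $O(L)$ bits per tag decide all comparisons with probability $1-\varepsilon$.

Let $R=(P+Q)/2$. The algorithm only compares coordinates. For the analysis, we may therefore apply the marginal distribution functions of $R$ and assume that its marginals are uniform on $[0,1]$.

It suffices to accept with probability $0.9$ when $P=Q$, and to reject with probability $0.9$ when

$$P(O)-Q(O)\ge\varepsilon\quad\text{for some }O=\prod_i(0,x_i].\tag{8}$$

We then run the procedure again with $P$ and $Q$ exchanged.

First, in each coordinate, find and store sample values within $1/(4k)$ of each of $1/k,\dots,(k-1)/k$. For each target, try $O(kL)$ candidates from $R$. Estimate the rank of each to within $1/(16k)$ using $O(k^2L)$ samples, and keep the first whose estimate is within $1/(8k)$ of the target. By Hoeffding's inequality, this succeeds with probability $0.99$. It uses $\mathrm{poly}(L)$ samples.

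Condition on a successful outcome. For every power of two $k'\le k$, the stored values cut the cube, along any chosen coordinate, into $k'$ *slabs* of width between $1/(2k')$ and $2/k'$.

### The algorithm

Let $h=\lceil\log_2(100d/\varepsilon)\rceil$, $b=200d+2$ and $m=\lceil12b/\varepsilon\rceil$. For $j\in\{0,\dots,h\}^d$, write $J=\max_ij_i$, and set

$$k_j=\min\{k,2^{\lfloor J/2\rfloor}\},\qquad \eta_j=c\,\varepsilon\big(L^{-d}+(J+1)^{-d-1}\big).$$

There are $O((J+1)^{d-1})$ vectors with a given $J$. So we can choose the constant $c$ to make $\sum_j\eta_j\le\varepsilon/50$.

A *random $j$-grid* cuts coordinate $i$ at the $i$-th coordinates of $2^{j_i}$ fresh samples from $R$, independently for each $i$. Its cells are products of left-open, right-closed intervals. We can find the cell containing a stored point in $O(1)$ words, by keeping the nearest cut on each side.

There is one phase for each $j$, and the phases run one after another. In phase $j$, fix a coordinate $i$ with $j_i=J$, and cut along it into $k_j$ slabs. Assign one worker to each slab. The workers run in parallel on the same stream. Each performs $m$ successive *trials*:

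1. Draw $Z\sim P$. If $Z$ is outside the worker's slab, end the trial.
2. Find the cell $B$ containing $Z$ in a fresh random $j$-grid.
3. Start a counter at $1$. Until it reaches $0$, make one of the following moves, chosen uniformly at random:
   - draw from $P$, and add $1$ if the sample is in $B$;
   - draw from $Q$, and subtract $1$ if the sample is in $B$;
   - subtract $1$ with probability $\eta_j$.

A phase ends when all its workers have finished. **Accept if and only if all phases end within $C\varepsilon^{-2}(1+L^{2d}/k)$ steps.**

The deadline bounds every counter, so the algorithm uses $O(k)$ words. We analyze the process without the deadline. The workers share samples, and the analysis never assumes that they are independent.

### Running time when $P=Q$

Given $B$, a counter move has mean $-\eta_j/3$ and second moment $(2P(B)+\eta_j)/3$. By Wald's identities, the duration of step 3 has mean $3/\eta_j$ and variance at most $9(2P(B)+\eta_j)/\eta_j^3$. Step 2 takes $O(2^J)=O(1/\eta_j)$ steps.

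Let $\xi_S$ be the time spent on steps 2 and 3 in one trial of the worker for slab $S$. For an unconditioned $Z\sim P$, the cell $B$ has expected width at most $2^{1-J}$ in coordinate $i$. So $\mathbb EP(B)\le2^{1-J}$. The slabs partition the cube and have mass at most $2/k_j$. Hence

$$\mathbb E\xi_S=O\Big(\frac1{k_j\eta_j}\Big),\qquad \sum_S\mathbb E\xi_S^2=O\big(\eta_j^{-2}+2^{-J}\eta_j^{-3}\big)=O\big(2^{-J}\eta_j^{-3}\big).$$

Any random variables $V_S$ satisfy

$$\mathbb E\max_SV_S\le\max_S\mathbb EV_S+\Big(\sum_S\operatorname{Var}V_S\Big)^{1/2}.$$

The trials of a single worker are i.i.d. So the expected duration of phase $j$ is at most

$$m+O\Big(\frac m{k_j\eta_j}+\sqrt{m2^{-J}\eta_j^{-3}}\Big)=O\Big(\frac1\varepsilon+\frac{L^d}{k\varepsilon^2}+\frac{(J+1)^{3(d+1)/2}\,2^{-J/2}}{\varepsilon^2}\Big).$$

Here we used $1/k_j\le1/k+2^{1-J/2}$ and both terms in the definition of $\eta_j$.

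The sum over $j$ is $O(\varepsilon^{-2}(1+L^{2d}/k))$. For large $C$, Markov's inequality shows that the deadline is met with probability at least $0.95$.

### Non-termination under (8)

By the gambler's ruin formula, the walk for a cell $B$ never stops with probability $\big(1-(Q(B)+\eta_j)/P(B)\big)_+$. Given the grid, the worker for slab $S$ selects $B$ with probability $P(B\cap S)$. Summed over the slabs meeting $B$, the contribution of $B$ to the probability that a trial never ends is therefore

$$\big(P(B)-Q(B)-\eta_j\big)_+.\tag{9}$$

To bound the expectations of these contributions, we couple the grids for all $j$. In each coordinate take one sequence of uniform cuts, and use its first $2^l$ terms at level $l$. This preserves the law of each $j$-grid.

Let $a_{i,l}$ be the largest level-$l$ cut in coordinate $i$ that is at most $x_i$, or $0$ if there is none. Put $a_{i,-1}=0$. Then $\mathbb E(x_i-a_{i,l})\le2^{-l}$.

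The interval $(a_{i,l-1},a_{i,l}]$ is a union of level-$l$ intervals, one for each new cut in $(a_{i,l-1},x_i]$. The expected number of such cuts is at most $1$. Thus $\prod_i(a_{i,j_i-1},a_{i,j_i}]$ is the union of a set $\mathcal C_j$ of cells of the $j$-grid, with $\mathbb E|\mathcal C_j|\le1$.

As $j$ varies, these cells partition $\prod_i(0,a_{i,h}]$. Let $w_j$ be the sum of (9) over $B\in\mathcal C_j$. Since $P\le2R$,

$$\sum_jw_j\ge\varepsilon-2\sum_i(x_i-a_{i,h})-\sum_j\eta_j|\mathcal C_j|.$$

The subtracted terms have total expectation at most $\varepsilon/25$. Let $\mathcal E$ be the event that

$$\sum_jw_j\ge\varepsilon/2\qquad\text{and}\qquad x_i-a_{i,l-1}\le100d\,2^{-l/2}\ \text{ for all } i \text{ and all } l\ge0.$$

By Markov's inequality, $\Pr(\mathcal E)\ge1-0.08-0.07>1/2$. So the numbers $u_j=\mathbb E[w_j\mathbf 1_{\mathcal E}]$ satisfy $\sum_ju_j\ge\varepsilon/4$.

On $\mathcal E$, all cells of $\mathcal C_j$ lie in a fixed strip of width $100d\,2^{-J/2}$ in the coordinate used by phase $j$. The slabs of that phase have width at least $2^{-J/2}/2$, so at most $b$ of them meet the strip. By (9), for at least one worker, each trial has probability at least $u_j/b$ of never ending.

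Given that phase $j$ starts, it therefore ends with probability at most $e^{-mu_j/b}$. All phases end with probability at most $e^{-m\varepsilon/(4b)}\le e^{-3}<0.05$. This proves Proposition 6. ∎

### The upper bound in Theorem 1

Take $k=\Theta(\min\{s/L,L^{2d}\})$, and return the majority answer of $O(\log(1/\delta))$ successive runs. On $[U]^d$ a word has $O(L)$ bits, so this proves item 2. For item 3, build each sample of the product of the marginals from $d$ fresh samples of $P$.

For item 1, cut each axis into $O(d/\varepsilon)$ pieces. Each piece is either a single point or an interval of marginal $Q$-mass at most $\varepsilon/(2d)$. Replace every coordinate by the index of its piece, which takes $O(L)$ bits.

Every orthant lies between two orthants of the rounded space whose $Q$-masses differ by at most $\varepsilon/2$. So a distance of at least $\varepsilon$ remains at least $\varepsilon/2$ after rounding. Run the closeness tester, simulating the samples from $Q$. ∎

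## 5. Proof of Theorem 4

We find near-maximizers of the difference of the distribution functions by a tournament. Nearby points can be compared with few samples, which compensates for the large number of early matches.

It suffices to approximate $\sup\widehat H$, since the other sign can be handled in parallel. Let $H(x)=P((-\infty,x])-Q((-\infty,x])$, $R=(P+Q)/2$ and $\ell=\ln n$. Set $k=\lceil C_2\ell^2/\zeta^2\rceil$ for a large constant $C_2$. If $k>n$, store the stream.

Otherwise, let $a$ be the least power of two exceeding $\sqrt{n/k}$, and put

$$m=\lfloor n/(4a)\rfloor=\Theta(\sqrt{nk}),\qquad \alpha=\ell/m.$$

We obtain error $O(\alpha)$ with $O(k\ell)$ words. This proves the theorem when $C_2$ is large.

We use one standard fact. For $t\le n$ samples from a continuous law $\nu$, with probability at least $1-n^{-3}$, the empirical measure $\nu_t$ satisfies

$$|\nu_t(I)-\nu(I)|\le C\big(\sqrt{\nu(I)\ell/t}+\ell/t\big)\quad\text{for all intervals }I.\tag{10}$$

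This follows from Bernstein's inequality for the $O(n^2)$ intervals between $n$-quantiles. In particular, each of $\nu(I)$ and $\nu_t(I)$ is at most twice the other plus $O(\ell/t)$. We apply (10) to $O(n)$ sets of samples, so all the applications hold with probability $1-O(n^{-2})$.

### Generating candidates

Start from $x_0=-\infty$, and perform $a$ rounds of $m$ steps each. At each step, obtain a sample from $R$ by choosing a random member of the pair. In each round, output in increasing order the $k$ smallest samples above the last candidate, padding with $+\infty$ if necessary. This produces candidates $x_1\le\dots\le x_{ak}$.

By (10), a round without padding advances by $R$-mass at least $k/(4m)$. Since $ak/(4m)\ge a^2k/n>1$, we must have $x_{ak}=+\infty$.

An interval $(x_u,x_{u+b}]$ spans at most $b/k+2$ rounds. Applying (10) in each of them, and using $k\ge\ell$, gives

$$R((x_u,x_{u+b}])\le C(b+\ell)/m.\tag{11}$$

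### The tournament

Run a binary tournament on consecutive candidates for $\log_2a$ levels. This leaves $k$ champions, one for each block of $a$ candidates.

A match at level $j\ge1$, between points $x\le y$, estimates $H(y)-H(x)=(P-Q)((x,y])$ from the next $2^jm$ pairs. It keeps $y$ if the estimate is positive, and keeps $x$ otherwise.

Matches are played in batches of $k$, and all levels run concurrently. Measure time in units of $m$ steps. Batch $r$ of the candidates, which form level $0$, is ready at time $r$. Batch $r$ of level $j$ starts when batches $2r-1$ and $2r$ of level $j-1$ are ready, and it lasts $2^j$ units. By induction, it finishes at time

$$r2^j+2^{j+1}-2.$$

So batches at the same level do not overlap, and each level holds $O(k)$ words at any time. The tournament ends after $(3a-2)m\le3n/4$ steps.

Fix a position $u$. Let $e_j$ be the estimation error in the level-$j$ match above $u$, and let $I_j$ be the interval compared in that match. The champion $c$ of the block containing $u$ satisfies

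$$H(c)\ge H(x_u)-\sum_j|e_j|.$$

Put $\tilde e_j=e_j$ if $R(I_j)\le C(2^j+\ell)/m$, and $\tilde e_j=0$ otherwise. When (11) holds, $\tilde e_j=e_j$.

The interval $I_j$ is determined before its match starts. Given the past, $e_j$ is an average of $2^jm$ independent centered terms, each bounded by $2$ and of variance at most $2R(I_j)$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we obtain

$$\mathbb E\big[e^{m|\tilde e_j|}\,\big|\,\text{past}\big]\le2\exp\big(2C(1+\ell2^{-j})\big).$$

The matches above $u$ occupy disjoint, successive time intervals. Hence $\mathbb E\exp(m\sum_j|\tilde e_j|)\le e^{O(\ell)}$. Apply Markov's inequality and a union bound over the $ak\le2n$ positions. With probability $1-O(n^{-2})$, we have $\sum_j|e_j|=O(\alpha)$ for every $u$.

Now take any real $x$. Let $x_u$ be the first candidate at least $x$, and let $c$ be the champion of its block. By (11), $|H(x)-H(x_u)|=O(\alpha)$, so $H(c)\ge H(x)-O(\alpha)$.

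Again by (11), the interval between $x$ and $c$ has $R$-mass $O((a+\ell)/m)=O(\ell/k)$. On intervals of that mass, (10) bounds the empirical errors of $P$ and $Q$ by $O(\alpha)$ whenever $t=\Omega(n)$. Thus $\widehat H(c)\ge\widehat H(x)-O(\alpha)$, and so

$$\max_{c\text{ champion}}\widehat H(c)\ge\sup\widehat H-O(\alpha).\tag{12}$$

### Evaluating the champions

From the start of the stream, keep the points of the first $k$ pairs as landmarks, together with $-\infty$. Maintain $\widehat H$ exactly at these landmarks.

For a champion $c$, let $c^-$ be the largest landmark at most $c$. By (10) with $t=k$, the interval $(c^-,c]$ has mass $O(\ell/k)$ under both $P$ and $Q$. Estimate $(P-Q)((c^-,c])$ from the last quarter of the stream, and add the result to $\widehat H(c^-)$.

By (10), applied to the last quarter and to the whole stream, this sum is within $O(\alpha)$ of $\widehat H(c)$. Output the largest of the $k$ sums. By (12), the error is $O(\alpha)$. The total failure probability is $O(n^{-2})$.

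In the one-sample case, simulate samples from $Q$ for the candidates and landmarks, and replace every empirical $Q$-mass by the true one. The proof is unchanged. ∎

## 6. What remains open

For estimating $d_K$ on the line with optimal samples, Theorems 1 and 4 place the memory between $\Omega(L^2)$ and $O(L^3)$ words. We do not close this gap. We also do not know whether sample-optimal estimation is possible in polylogarithmic space for $d\ge2$. The questions in [LT] on tail-weighted tests, positive association and distributed testing are not addressed here.
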